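# Optimal depth bounds from Walshness for additive and log-amplitude neural quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walshness was recently shown to constrain multilayer perceptrons (MLPs) that output a wavefunction directly. For analytic networks with bounded preactivations and polynomial weights, extensive Walshness on $n$ qubits forces depth $\Omega(\log n/\log\log n)$. We determine the optimal bound, $(1+o(1))\log n/\log\log n$, and extend it to networks that output the logarithm of the wavefunction. The extension is governed by the Walshness of the modulus and holds for delocalized states. It allows any width, an arbitrary phase, and Jastrow factors of logarithmic order. We then construct a spin-singlet matrix product state of bond dimension at most eight that needs this depth in every local basis. In the computational basis, a toric-code ground state in a definite logical sector needs half this depth. All of these bounds are unconditional and are attained to leading order by tanh networks.

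***Introduction.*** A variational ansatz is useful because it omits almost all of Hilbert space, and a theory of the ansatz should say which states are omitted. For tensor networks the answer is given by entanglement [1]. For neural quantum states (NQS) [2] it is still taking shape. Known obstructions include the computational hardness of amplitudes [3] and correlations in a fixed measurement basis [4,5].

Recent work approaches the problem through the Walsh–Hadamard transform. Wang [6] bounded the $\ell_1$ norm of the Walsh coefficients of shallow networks. Paul, Chen, Jiang, Zhao and Luo [7] introduced *Walshness* and proved a two-sided theorem. A state of Walshness $\omega$ has an MLP of width $n^{O(\omega)}$ and depth $O(\log\omega)$, while extensive Walshness forces analytic MLPs to have depth $\Omega(\log n/\log\log n)$. Ren, Wang and Lee [8] obtained related constant-depth bounds under spectral-norm hypotheses.

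These MLP bounds concern *additive* networks, whose output is the amplitude itself. In practice the output is usually exponentiated, and Ref. [6] stresses that such multiplicative models escape the additive argument. For example, the parity wavefunction has maximal Walshness but is the exponential of a linear function. This leaves three questions. Is the $\log\log n$ an artifact of the proof? Does Walshness constrain log-amplitude networks? Can a good local basis always remove the constraint?

In this work we answer all three. The $\log\log n$ is necessary, and we find the leading constant. The Walshness of the modulus constrains log-amplitude networks, with the exponential supplying about one extra layer. Finally, an explicit, weakly entangled state remains hard in every local basis.

Our main outside tool is the asymptotic Gotsman–Linial bound on polynomial threshold functions, conjectured in Ref. [9] and recently proved in Ref. [10]. We combine it with random restrictions in the manner of Ref. [11]. Threshold functions have been used before to study approximations of parity [12] and classical Boltzmann machines [13].

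***Main definitions and results.*** Normalize wavefunctions on $\mathbf s\in\{0,1\}^n$ by $\|\psi\|_2^2=2^{-n}\sum_{\mathbf s}|\psi(\mathbf s)|^2=1$, and write $\psi=\sum_{\mathbf r}\widehat\psi(\mathbf r)(-1)^{\mathbf r\cdot\mathbf s}$. The fixed-basis Walshness [7] and its $\alpha\to0$ limit are

$$
\mathrm W_\alpha^Z[\psi]=\frac1\alpha\log\sum_{\mathbf r}e^{\alpha|\mathbf r|}|\widehat\psi(\mathbf r)|^2,\qquad
\mathrm W_0^Z[\psi]=\sum_{\mathbf r}|\mathbf r|\,|\widehat\psi(\mathbf r)|^2,
$$

where $|\mathbf r|$ is the Hamming weight.

We consider analytic MLPs with $L$ hidden layers of any width, preactivations in $[-R,R]$, and weight rows of $\ell_1$ norm at most $S\ge n$. The relevant scale is $\Lambda=\Theta(R\log S)$. The *polynomial regime*, $R=O(1)$ and $S=n^{O(1)}$, is the setting of the analytic depth bound in Ref. [7]. We abbreviate

$$L_n=\log n/\log\log n .$$

When we give a *least depth*, the lower bound holds for every network in the polynomial regime, and a tanh network in that regime attains the upper bound.

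**Theorem 1 (Additive MLPs; informal).** *The output of a depth-$L$ MLP has $\mathrm W_\alpha^Z\le\Lambda^L$ for all $\alpha\le\Lambda^{-L}$. Conversely, at fixed $\alpha$ and infidelity, a state of Walshness $\omega$ has a tanh MLP with one hidden layer, $R=1$, and width and weights $n^{O(\omega+1)}$. If $\mathrm W_0^Z[\psi]\ge wn$ for a constant $w>0$ and $\sum_{\mathbf r}|\widehat\psi(\mathbf r)|\le n^{O(1)}$, the least depth at any fixed infidelity below $w$ is $(1+o(1))L_n$.*

The proof in Ref. [7] gives approximate degree $(CL\log n)^L$, hence depth $(\tfrac12-o(1))L_n$. We remove the factor $L^L$, which doubles the bound and makes it optimal. We also bound the Walshness itself at positive $\alpha$. The depth-one construction is an analytic, bounded-preactivation counterpart of a known fact about ReLU networks [14].

Our central result concerns the *log-amplitude* ansatz

$$
\phi(\mathbf s)=\exp\big[f(\mathbf s)+J(\mathbf s)+i\vartheta(\mathbf s)\big]. \tag{1}
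$$

Here $f$ is a real MLP as above, $J$ is a real polynomial of degree at most $\log S$ with unrestricted coefficients, and $\vartheta$ is any real function. This class contains the exponential of every complex-output MLP, multiplied by any Jastrow factor of that order. Let $\kappa=2^{-n}\sum_{\mathbf s}|\psi(\mathbf s)|^4$ be the inverse participation ratio, normalized to equal $1$ for a flat wavefunction.

**Theorem 2 (Log-amplitude MLPs).** *If a wavefunction of the form (1) has infidelity at most $\varepsilon<1$ with $\psi$, then*

$$
\sqrt{\frac{\mathrm W_0^Z[\,|\psi|\,]}{n}}\;\le\;\sqrt\varepsilon+\left(\frac{\kappa^2\Lambda^{L+1}}{n}\right)^{1/8}. \tag{2}
$$

*Hence, if $\mathrm W_0^Z[|\psi|]\ge wn$ and $\kappa=n^{o(1)}$, any fixed infidelity below $w$ requires depth $(1-o(1))L_n$ in the polynomial regime.*

Each ingredient of Eq. (2) is needed.

- **The modulus.** The phase is free, so it cannot enter the bound.
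- **The power of $\kappa$.** The zero-magnetization Dicke state has $\mathrm W_0^Z=n/2$ and $\kappa=\Theta(\sqrt n)$. It is a limit of two-body Jastrow states, so $\kappa^2$ cannot be replaced by a smaller power.
- **The exponent $L+1$.** For the uniform superposition of even strings at fixed depth, additive networks need $\log S=\Theta(n^{1/L})$. Log-amplitude networks need $\log S=n^{1/(L+1)}$, up to a logarithmic factor.

The proofs use a norm that penalizes high Walsh degree exponentially and is submultiplicative. Each layer reduces the allowed penalty rate by a factor $\Lambda$, and this gives Theorem 1. For Theorem 2 we freeze all but a random fraction of the spins, of order $\Lambda^{-L}\log S$. On the remaining spins the network is close to a polynomial of degree $O(\log S)$. The level sets of $|\phi|$ are then close to low-degree threshold functions, which change under few spin flips. Formal statements and full proofs are in the Supplemental Material.

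***A state that is hard in every basis.*** Theorem 2 refers to one basis, and the even-string state is just a GHZ state in another. To close this loophole we use the two four-qubit singlets, which form a standard decoherence-free code [15]:

$$
\begin{aligned}
|\phi_0\rangle&=\tfrac12(|01\rangle-|10\rangle)\otimes(|01\rangle-|10\rangle),\\
|\phi_1\rangle&=\tfrac1{\sqrt{12}}\big[2|0011\rangle+2|1100\rangle-(|01\rangle+|10\rangle)\otimes(|01\rangle+|10\rangle)\big].
\end{aligned}
$$

Suitable single-qubit measurements distinguish them perfectly [16]. We need the complementary fact that no such measurement can hide the difference.

**Proposition 1.** *In every product basis, the outcome distributions of $\phi_0$ and $\phi_1$ have total variation distance at least $1/9$.*

Repetition therefore makes every product measurement reveal the label $b$ of $\phi_b$. With $\nu=\lceil500\log m\rceil$ and $n=4\nu m$, define

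$$
|\Psi\rangle=2^{-(m-1)/2}\sum_{b_1+\dots+b_m\ \mathrm{even}}\ \bigotimes_{j=1}^m|\phi_{b_j}\rangle^{\otimes\nu}. \tag{3}
$$

This is a spin singlet. At any cut of the chain, the Schmidt ranks of $\phi_0$ and $\phi_1$ sum to at most four, and the running parity takes two values. Its bond dimension is therefore at most eight.

**Theorem 3 (Basis-independent depth; informal).** *Fix $0<\varepsilon<1/2$. In every local basis, representing $\Psi$ by Eq. (1) to infidelity $\varepsilon$ requires $\Lambda^{L+1}=\Omega(n/\log n)$. The least depth, minimized over local bases, is $(1+o(1))L_n$.*

At constant depth and $R=O(1)$, the weights must thus have total size $\exp(n^{\Omega(1)})$ in some row, or the Jastrow order must be $n^{\Omega(1)}$, whichever basis is used. The same encoding gives a hard state that is the unique gapped ground state of a chain with interaction range $O(\log n)$. The End Matter treats the toric code and restricted Boltzmann machines.

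***Outlook.*** Walshness limits the depth of the exponentiated networks used in practice, and basis optimization cannot always evade the limit. As in Ref. [7], our results assume bounded preactivations on all configurations. Some such assumption is necessary, since one saturated tanh layer approximates parity with polynomial weights. Fully saturated networks lead to open problems about threshold circuits [6]. Our bounds are asymptotic and concern representation only, not training. We do not know whether the basis-independent bound holds for a ground state of a constant-range Hamiltonian with bounded degeneracy, or whether it survives basis changes by shallow circuits.

## End Matter

### A. Proof of Proposition 1

Both states are rotation invariant. If qubit $i$ is measured along the unit vector $\hat{\mathbf n}_i$ with outcome $x_i=\pm1$, then in $\phi_b$

$$\mathbb E[x_ix_j]=\langle Z_iZ_j\rangle_b\;\hat{\mathbf n}_i\cdot\hat{\mathbf n}_j .$$

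For the pairs $12$ and $34$, $\langle Z_iZ_j\rangle$ is $-1$ in $\phi_0$ and $1/3$ in $\phi_1$. For the other four pairs it is $0$ in $\phi_0$ and $-2/3$ in $\phi_1$. The two values always differ by at least $2/3$.

The Gram matrix of four unit vectors in $\mathbb R^3$ is singular, so it is not strictly diagonally dominant. Some pair therefore has $|\hat{\mathbf n}_i\cdot\hat{\mathbf n}_j|\ge1/3$. The two means of the $\pm1$ variable $x_ix_j$ differ by at least $2/9$, which gives total variation distance at least $1/9$. ∎

### B. Toric code

Consider the toric code [17] on a $d\times d$ torus, with $n=2d^2$. Let $\psi$ be the uniform superposition of all $Z$ configurations with plaquettes $B_p=1$ and logical operators $\bar Z_1=\bar Z_2=1$. Its $\kappa$ is exponentially large, so we apply Theorem 2 to a slice.

Choose $d$ edge-disjoint parallel dual loops whose flips each reverse $\bar Z_1$ and preserve $\bar Z_2$ and all $B_p$. These flips partition the configurations into $d$-dimensional cubes. On each cube meeting its support, $\psi$ is the same multiple of the even-string state, once the origin is placed in the support.

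Suppose Eq. (1) has infidelity $\varepsilon<1/2$ with $\psi$. By Eq. (S6) below and averaging, the modulus has relative error at most $\sqrt\varepsilon$ on one such cube. Lemma S4 and Theorem S2 then give $\Lambda^{L+1}=\Omega(d)$.

Conversely, the exponential of $-n\sum_p(1-B_p)-n\sum_{i=1}^2(1-\bar Z_i)$ has exponentially small infidelity. This exponent has $O(n)$ Walsh terms of degree at most $\max(4,d)$, so Theorem S3 applies with $L=\lceil\log d/\log\log n\rceil$. The least log-amplitude depth in the $Z$ basis is therefore $(\tfrac12+o(1))L_n$.

### C. Restricted Boltzmann machines

Take a nowhere-vanishing complex restricted Boltzmann machine whose hidden units each couple to at most $c\ge1$ spins. Its log-modulus has degree at most $c$. It therefore has the form (1) with $f=0$, $L=R=1$ and $S=\max(n,e^c)$.

By Theorem 3, representing $\Psi$ to fixed infidelity below $1/2$ requires $c=\Omega(\sqrt{n/\log n})$. This holds in every local basis and for any number of hidden units. The same bound holds for the order of a Jastrow wavefunction.

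## Supplemental Material

### I. Overview

Section II fixes the network class and introduces a norm. Section III proves the two lower bounds and the tanh construction. Section IV applies them to the even-string state and to encoded states, completing Theorems 1–3. Section V proves the threshold-function bound used in Section III.

### II. Definitions and properties

Put $x_i=(-1)^{s_i}$, and let $\deg f$ be the largest $|\mathbf r|$ with $\widehat f(\mathbf r)\ne0$. An MLP has inputs $u^{(0)}=x$, preactivations $z^{(\ell)}=W^{(\ell)}u^{(\ell-1)}+b^{(\ell)}$, and activations $u^{(\ell)}=\sigma_\ell(z^{(\ell)})$ for $1\le\ell\le L$. Its output is $f=c+\sum_ja_ju_j^{(L)}$. Hidden parameters are real, while $c$ and the $a_j$ may be complex.

Fix $0<\rho\le1$, $R\ge1$ and $S\ge\max(n,R,2)$. An **$(L,R,S)$-network** is an MLP with the following properties.

1. Every preactivation lies in $[-R,R]$ on every input.
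2. The vector $a$ and every row of every $W^{(\ell)}$ have $\ell_1$ norm at most $S$.
3. Each $\sigma_\ell$ is real on $[-R,R]$, and is analytic and bounded by $S$ within complex distance $\rho$ of that interval.

For tanh one may take $\rho=1$. We use the constants

$$
A=\frac{130S^3}{\rho},\qquad \tau=\lceil3\log A\rceil,\qquad \Lambda=\frac{32R\tau}{\rho},\qquad \lambda=2\tau\Lambda^{-L}.
$$

For $T\subseteq[n]$, identifying $\mathbf r$ with its support, define

$$
\mathcal E_T(f)=\sum_{\mathbf r}|\mathbf r\cap T|\,|\widehat f(\mathbf r)|^2=\frac14\sum_{i\in T}\|f-f(\cdot\oplus\mathbf e_i)\|_2^2,
$$

and let $\mathcal E=\mathcal E_{[n]}$. Then $\sqrt{\mathcal E_T}$ is a seminorm bounded by $\sqrt n\,\|\cdot\|_2$, and $\mathrm W_0^Z[\psi]=\mathcal E(\psi)$.

For $\mu>0$, define the norm

$$
N_\mu(f)=\min\Big\{\sum_{k=0}^ne^{\mu k}\|f_k\|_\infty:\ f=\sum_kf_k,\ \deg f_k\le k\Big\}.
$$

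If $f$ is real, the $f_k$ can be taken real. Propagating a submultiplicative norm through the layers follows the strategy of Ref. [6], which uses a different norm.

**Fact S1.** *For all $f$ and $g$,*

$$
\|f\|_\infty\le N_\mu(f)\le e^{\mu\deg f}\|f\|_\infty,\qquad N_\mu(fg)\le N_\mu(f)N_\mu(g),
$$

$$
\sum_{\mathbf r}e^{2\mu|\mathbf r|}|\widehat f(\mathbf r)|^2\le N_\mu(f)^2 . \tag{S1}
$$

*Proof.* The first chain follows from the triangle inequality and the one-term decomposition. For products, multiply two optimal decompositions and use $\deg(f_jg_k)\le\min(n,j+k)$. The square root of the left side of (S1) is a norm, and its value on $f_k$ is at most $e^{\mu k}\|f_k\|_2\le e^{\mu k}\|f_k\|_\infty$. ∎

### III. Representability bounds from Walshness

#### A. From MLPs to Walshness

**Lemma S1 (One layer).** *Let $k\ge1$ and $\mu=\rho/(16Rk)$. Suppose $z=v+h$ with $v,h$ real, $\|z\|_\infty\le R$, $\deg v\le k$ and $N_\mu(h)\le\rho/8$. Then $N_\mu(\sigma_\ell(z))\le128S^2/\rho$.*

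*Proof.* Set $R'=R+\rho/8$ and $\gamma=\rho/(8R)$. Then $\|v\|_\infty\le R'$ and $\mu k=\gamma/2$.

Consider the filled Bernstein ellipse $\{\cos(\theta+i\gamma'):|\gamma'|\le\gamma\}$. Each of its points $\zeta$ lies within $e^\gamma-1\le2\gamma$ of $[-1,1]$, so $R'\zeta$ lies within $5\rho/8$ of $[-R,R]$. Cauchy's estimate on discs of radius $\rho/4$ bounds the function $F_j(\zeta)=\sigma_\ell^{(j)}(R'\zeta)/j!$ by $S(4/\rho)^j$ on the ellipse.

A function analytic and bounded by $M$ on this ellipse has $p$-th Chebyshev coefficient at most $2Me^{-\gamma p}$ in modulus [18, Thm. 8.1]. Expanding in $h$ and then in Chebyshev polynomials $T_p$ gives

$$
\sigma_\ell(z)=\sum_{j,p\ge0}c_{jp}\,T_p(v/R')\,h^j,\qquad |c_{jp}|\le2S(4/\rho)^je^{-\gamma p}.
$$

By Fact S1, $N_\mu(T_p(v/R'))\le e^{\mu kp}=e^{\gamma p/2}$ and $N_\mu(h^j)\le(\rho/8)^j$. Therefore

$$
N_\mu(\sigma_\ell(z))\le2S\sum_j2^{-j}\sum_pe^{-\gamma p/2}\le\frac{16S}{\gamma}\le\frac{128S^2}{\rho}.\qquad∎
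$$

**Lemma S2 (All layers).** *The output of an $(L,R,S)$-network satisfies $N_\lambda(f-c)\le128S^3/\rho$.*

*Proof.* Let $\lambda_\ell=2\tau\Lambda^{-\ell}$. We show by induction that every activation in layer $\ell$ has $N_{\lambda_\ell}\le128S^2/\rho$. For $\ell=1$, apply Lemma S1 with $k=1$ and $h=0$, noting that $\lambda_1=\rho/(16R)$.

Now let $z$ be a preactivation in layer $\ell+1$. Activations are bounded by $S$, so the bias of $z$ is at most $R+S^2\le2S^2$ in modulus. Hence $N_{\lambda_\ell}(z)\le2S^2+128S^3/\rho\le A$.

Take an optimal real decomposition $z=\sum_jz_j$. Put $k=\Lambda^\ell$, $v=\sum_{j\le k}z_j$ and $h=z-v$. The parameter $\mu$ of Lemma S1 then equals $\lambda_{\ell+1}\le\lambda_\ell/2$, so

$$
N_\mu(h)\le e^{-\lambda_\ell k/2}A=e^{-\tau}A\le\rho/8 .
$$

Lemma S1 completes the induction. The output weights contribute one more factor of $S$. ∎

**Theorem S1 (Walshness of additive MLPs).** *Let $f$ be the output of an $(L,R,S)$-network with $\|f\|_2=1$. Then $\mathrm W_\alpha^Z[f]\le\Lambda^L$ for $0\le\alpha\le2\lambda$. If $\psi$ has infidelity at most $\varepsilon$ with $f$, then*

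$$
\sqrt{\mathrm W_0^Z[\psi]/n}\le\sqrt\varepsilon+\sqrt{\Lambda^L/n}. \tag{S2}
$$

*Proof.* Normalization gives $|c|\le1+S^2$, so $N_\lambda(f)\le A$. By (S1),

$$\mathrm W_{2\lambda}^Z[f]\le\lambda^{-1}\log A\le\Lambda^L .$$

Jensen's inequality extends this to smaller $\alpha$. For (S2), write $\psi=\beta f+\psi^\perp$ with $|\beta|\le1$ and $\|\psi^\perp\|_2\le\sqrt\varepsilon$, and apply the seminorm $\sqrt{\mathcal E}$. ∎

If $\mathrm W_0^Z[\psi]\ge wn$ and $\varepsilon<w$, then (S2) gives $\Lambda^L\ge(\sqrt w-\sqrt\varepsilon)^2n$. In the polynomial regime $\Lambda=O(\log n)$, so $L\ge(1-o(1))L_n$.

#### B. From log-amplitude MLPs to Walshness

Call $g=f+J$ **admissible** if $f$ is the real output of an $(L,R,S)$-network and $J$ is real with $\deg J\le\tau$. Since $\tau\ge\log S$, this includes the log-modulus of Eq. (1). Adding a constant preserves admissibility.

We use the following bound, proved in Section V.

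> **Gotsman–Linial bound [9,10].** If $P$ is a real function of degree at most $t$ on $\{0,1\}^k$ and $I$ is the indicator of $P\ge0$, then
> $$\sum_{i=1}^k\Pr_{\mathbf s}\big[I(\mathbf s)\ne I(\mathbf s\oplus\mathbf e_i)\big]\le8t\sqrt k . \tag{S3}$$

**Lemma S3 (Clipped modulus).** *For admissible $g$ and $K>0$, the function $a=\min(e^g,K)$ satisfies $\mathcal E(a)\le K^2\sqrt{n\Lambda^{L+1}}$.*

*Proof.* If $\lambda<1/n$, then $\Lambda^L>n$ and the claim follows from $\mathcal E(a)\le nK^2$. So assume $\lambda\ge1/n$.

Choose $T\subseteq[n]$ by including each site independently with probability $\lambda$. Then $\mathbb E_T\mathcal E_T(a)=\lambda\mathcal E(a)$. Let $f_T$ be the part of the Walsh expansion of $f$ with $|\mathbf r\cap T|>\tau$. Markov's inequality gives

$$
\Pr\big[|\mathbf r\cap T|>\tau\big]\le e^{-\tau}\big(1+(e-1)\lambda\big)^{|\mathbf r|}\le e^{-\tau}e^{2\lambda|\mathbf r|}.
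$$

By (S1) and Lemma S2, $\mathbb E_T\|f_T\|_2^2\le e^{-\tau}A^2\le1/A$.

Put $a_T=\min(e^{g-f_T},K)$. The map $z\mapsto\min(e^z,K)$ is $K$-Lipschitz, so

$$
\mathbb E_T\|a-a_T\|_2^2\le K^2/A . \tag{S4}
$$

Once the spins outside $T$ are fixed, $g-f_T$ has degree at most $\tau$ in the spins of $T$. For $0<y\le K$, the set $\{a_T\ge y\}=\{g-f_T\ge\log y\}$ is therefore covered by (S3). Any $p,p'\in[0,K]$ satisfy

$$
(p-p')^2\le K\int_0^K\big|\mathbf 1[p\ge y]-\mathbf 1[p'\ge y]\big|\,dy .
$$

Integrating (S3) over $y$ and averaging over the fixed spins gives $\mathcal E_T(a_T)\le2K^2\tau\sqrt{|T|}$.

We now use $\mathcal E_T(a)\le2\mathcal E_T(a_T)+2n\|a-a_T\|_2^2$, together with (S4) and $\mathbb E\sqrt{|T|}\le\sqrt{\lambda n}$:

$$
\mathcal E(a)\le4K^2\tau\sqrt{n/\lambda}+\frac{2nK^2}{\lambda A}\le K^2\Big(\sqrt{8\tau n\Lambda^L}+1\Big).
$$

The last step uses $\lambda\ge1/n$ and $A\ge2n^2$. Since $8\tau\le\Lambda/4$, the claim follows. ∎

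**Theorem S2 (Walshness of log-amplitude MLPs).** *For every normalized $\psi$ and every admissible $g$,*

$$
\sqrt{\mathrm W_0^Z[|\psi|]/n}\le\big\||\psi|-e^g\big\|_2+\big(\kappa^2\Lambda^{L+1}/n\big)^{1/8}. \tag{S5}
$$

*Proof.* Let $\delta=\||\psi|-e^g\|_2$ and $a=\min(e^g,K)$. Clipping at $K$ is a contraction, and $(p-K)_+\le p^2/(4K)$ for $p\ge0$. Thus $\||\psi|-a\|_2\le\delta+\sqrt\kappa/(4K)$. Lemma S3 and the seminorm property give

$$
\sqrt{\mathcal E(|\psi|)/n}\le\delta+\frac{\sqrt\kappa}{4K}+K\big(\Lambda^{L+1}/n\big)^{1/4}.
$$

Minimizing over $K>0$ yields (S5). ∎

*Proof of Theorem 2.* Write $\psi=\beta\phi+\psi^\perp$ with $\|\psi^\perp\|_2\le\sqrt\varepsilon$. Since $\varepsilon<1$, we have $\beta\ne0$. The function $g=\log|\beta\phi|$ is admissible, and

$$
\big\||\psi|-e^g\big\|_2\le\|\psi-\beta\phi\|_2\le\sqrt\varepsilon . \tag{S6}
$$

Substituting in (S5) gives Eq. (2). Under the further hypotheses, $\Lambda^{L+1}\ge(\sqrt w-\sqrt\varepsilon)^8n/\kappa^2=n^{1-o(1)}$, which gives the depth bound. ∎

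The next lemma lets us apply Theorem S2 to part of a state. A **slice** is a map $\iota:\{0,1\}^m\to\{0,1\}^n$, with $m\le n$, in which each output bit is a constant, an input bit, or a negated input bit.

**Lemma S4 (Slices).** *If $g$ is admissible, $\iota$ is a slice, and $J'$ is a real function of degree at most one, then $g\circ\iota+J'$ is admissible on $m$ bits with the same $L,R,S$.*

*Proof.* Each $x_i$ becomes a constant or a signed new variable. Absorbing this into the first layer does not increase row norms and creates no new preactivation values. The substitution does not increase $\deg J$. ∎

#### C. From Walshness to MLPs

**Lemma S5 (One tanh layer).** *For an integer $k\ge1$, let $u_j=j/k-1/2$ and $X_j=e^{2u_j}$ for $0\le j\le k$, and let $D(X)=\prod_j(X+X_j)$. For any real polynomial $p$ of degree at most $k$,*

$$
\frac{p(e^{2u})}{D(e^{2u})}=c+\sum_{j=0}^ka_j\tanh(u-u_j),\qquad \sum_j|a_j|\le e^{O(k)}\max_j|p(-X_j)| .
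$$

*In particular, $k+1$ tanh neurons with preactivations in $[-1,1]$ compute the product of $k$ signs exactly, with $\sum_j|a_j|\le e^{O(k)}$.*

*Proof.* We have $X_j\in[1/e,e]$ and $|X_j-X_l|\ge2|j-l|/(ek)$. Therefore

$$
\prod_{l\ne j}|X_j-X_l|\ge\Big(\frac2{ek}\Big)^kj!\,(k-j)!\ge\frac{k!}{(ek)^k}\ge e^{-2k}. \tag{S7}
$$

At $X=e^{2u}$, partial fractions give

$$
\frac{p(X)}{D(X)}=\sum_j\frac{p(-X_j)}{\prod_{l\ne j}(X_l-X_j)}\cdot\frac{1-\tanh(u-u_j)}{2X_j}.
$$

Together with (S7), this proves the first claim.

For signs $y_1,\dots,y_k$, put $u=\sum_iy_i/(2k)$. Then $u=u_j$ for some $j$, and $\prod_iy_i=(-1)^{k-j}$. Choose $p$ with $p(X_j)=(-1)^{k-j}D(X_j)$ for all $j$. Lagrange interpolation and (S7) give $|p(-X_j)|\le(k+1)(2e)^{2k+1}e^{2k}=e^{O(k)}$. ∎

**Theorem S3 (MLP representation).** *Let $F$ have $N$ nonzero Walsh coefficients and degree at most $q\ge1$. For every $L\ge1$, $F$ is exactly the output of a tanh $(L,1,S)$-network of width at most $2qN$, with*

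$$
S=\max\Big\{n,\ \Big(1+\sum_{\mathbf r}|\widehat F(\mathbf r)|\Big)e^{O(q^{1/L})}\Big\}.
$$

*Proof.* Put $k=\lceil q^{1/L}\rceil$. For each nonconstant monomial, divide its variables into groups of at most $k$ and multiply within each group by Lemma S5. Each product is a sign and an affine function of that layer's activations, so the next layer can repeat the step.

After $L$ layers one sign remains per monomial. Each layer uses at most $2q$ neurons per monomial, and hidden rows have norm $e^{O(k)}$. The output layer sums the monomials with coefficients $\widehat F(\mathbf r)$. ∎

*Proof of Theorem 1.* The Walshness bound and the depth lower bound follow from Theorem S1.

For the depth-one representation we use the truncation of Ref. [7]. By Markov's inequality, the Walsh weight above $q=\lceil\omega+\alpha^{-1}\log(1/\varepsilon)\rceil$ is at most $\varepsilon$. The normalized truncation $F$ thus has infidelity at most $\varepsilon$. It has $N\le(n+1)^q$ terms and $\sum_{\mathbf r}|\widehat F(\mathbf r)|\le\sqrt N$. Apply Theorem S3 with $L=1$.

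For the depth upper bound, take $F=\psi$, $q=n$ and $L=\lceil L_n\rceil$. Then $q^{1/L}\le\log n$, so $S=n^{O(1)}$. ∎

### IV. Case studies

#### A. The even-string state

Let $\psi_{\rm ev}=(1+x_1\cdots x_n)/\sqrt2$. It is nonnegative, with $\mathrm W_0^Z=n/2$ and $\kappa=2$.

**Corollary S1.** *Fix $L$, $R=1$ and $0<\varepsilon<1/2$. For tanh networks representing $\psi_{\rm ev}$ to infidelity $\varepsilon$, the smallest $\log S$ is $\Theta(n^{1/L})$ in the additive case. In the log-amplitude case it lies between $\Omega(n^{1/(L+1)})$ and $O(n^{1/(L+1)}\log n)$.*

*Proof.* The lower bounds are Eqs. (S2) and (2). The additive upper bound is Theorem S3.

For the last bound, put $k=\lceil n^{1/(L+1)}\rceil$. Divide the spins into $M=\lceil n/k^{L-1}\rceil\le k^2$ nonempty blocks of size at most $k^{L-1}$. The first $L-1$ layers compute the block parities with weights $e^{O(k)}$. Let $Q$ be the number of odd blocks, and let $u=Q/M-1/2$.

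For a constant $h$, let $I$ be the set of even integers in $[0,M]$ within $h\sqrt M$ of $M/2$. Put $k'=2|I|=O(k)$. For the last layer, apply Lemma S5 with parameter $k'$ to

$$
p(X)=-n\,(eM)^{k'}(2e)^{k'+1}\prod_{i\in I}\big(X-e^{2i/M-1}\big)^2 .
$$

The output weights are $e^{O(k\log n)}$. The output $f$ vanishes when $Q\in I$. Otherwise each difference in the product has modulus at least $2/(eM)$, and $0<D\le(2e)^{k'+1}$, so $f\le-n$.

For uniform $\mathbf s$, the variable $Q$ is binomial and has the parity of $|\mathbf s|$. By Chebyshev's inequality, $e^f$ has infidelity at most $1/(2h^2)+2e^{-2n}$ with $\psi_{\rm ev}$. This is below $\varepsilon$ for large $h$ and $n$. ∎

#### B. Encoded states

Let $m\ge2$, $\nu=\lceil500\log m\rceil$ and $n=4\nu m$, and let $V|b\rangle=|\phi_b\rangle^{\otimes\nu}$. In this subsection states are unit vectors in the Euclidean norm $\|\cdot\|$. This change of normalization only shifts $g$ by a constant.

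**Theorem S4 (Lower bound in every basis).** *Let $\chi$ be any $m$-qubit state and $U$ any product of single-qubit unitaries. If a wavefunction of the form (1) has infidelity at most $\varepsilon<1$ with $UV^{\otimes m}\chi$, then*

$$
\sqrt{\mathrm W_0^Z[|\chi|]/m}\le\sqrt\varepsilon+\sqrt{2/m}+\big(\kappa(\chi)^2\Lambda^{L+1}/m\big)^{1/8}.
$$

*Proof.* We first make the two codewords of each block exactly distinguishable. We then find $\chi$ on a slice.

Write $UV^{\otimes m}=\bigotimes_jV_j$, and let $P_{j,b}$ be the outcome distribution of $V_j|b\rangle$. By Proposition 1, the Bhattacharyya coefficient of each four-qubit cell is at most $\sqrt{1-1/81}\le e^{-1/162}$. This coefficient is multiplicative, so

$$
\sum_\xi\min\big(P_{j,0}(\xi),P_{j,1}(\xi)\big)\le\sum_\xi\sqrt{P_{j,0}(\xi)P_{j,1}(\xi)}\le e^{-\nu/162}\le m^{-3}.
$$

Label each block outcome $\xi$ by the value of $b$ that makes it more likely, breaking ties arbitrarily. Let $V_j'|b\rangle$ be the normalized restriction of $V_j|b\rangle$ to outcomes labelled $b$, with distribution $P'_{j,b}$. Then $V_j'$ is an isometry.

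Discarding probability $\eta$ and renormalizing moves a unit vector by at most $\sqrt{2\eta}$. The two discarded probabilities sum to at most $m^{-3}$, so $\|V_j-V_j'\|\le\sqrt{2m^{-3}}$. Telescoping over the blocks, $\Psi'=\bigotimes_jV_j'\chi$ is within $\sqrt{2/m}$ of the target. By (S6), some admissible $g$ satisfies

$$
\big\||\Psi'|-e^g\big\|\le\sqrt\varepsilon+\sqrt{2/m}.
$$

Now draw $\xi_{j,b}\sim P'_{j,b}$ independently for all $j$ and $b$. For $\mathbf y\in\{0,1\}^m$, define

$$
\iota(\mathbf y)=(\xi_{1,y_1},\dots,\xi_{m,y_m}),\qquad v(\mathbf y)^2=\prod_jP'_{j,y_j}(\xi_{j,y_j}).
$$

The map $\iota$ is a slice, and $\log v$ has degree at most one. By Lemma S4, $g'=g\circ\iota-\log v$ is admissible. Because the labels have disjoint supports, $|\Psi'(\iota(\mathbf y))|=v(\mathbf y)|\chi(\mathbf y)|$.

For fixed $\mathbf y$, the configuration $\iota(\mathbf y)$ has labels $\mathbf y$ and is drawn with probability $v(\mathbf y)^2$. Hence

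$$
\mathbb E_\xi\big\||\chi|-e^{g'}\big\|^2
=\sum_{\mathbf y}\mathbb E_\xi\frac{\big(|\Psi'(\iota(\mathbf y))|-e^{g(\iota(\mathbf y))}\big)^2}{v(\mathbf y)^2}
\le\big\||\Psi'|-e^g\big\|^2 .
$$

Fix a draw that is no worse than the mean, and apply Theorem S2 to $\chi$ and $g'$. ∎

*Proof of Theorem 3.* Take $\chi$ to be the even-string state on $m$ qubits, so that $V^{\otimes m}\chi=\Psi$. Theorem S4 gives $\Lambda^{L+1}=\Omega(m)=\Omega(n/\log n)$, with a constant independent of $U$. In the polynomial regime this implies $L\ge(1-o(1))L_n$.

For the upper bound, use the basis $Z,Z,X,X$ in each cell, as in Ref. [16]. There $\phi_0$ has amplitudes $\pm1/2$ on the four outcomes with $s_1\ne s_2$ and $s_3\ne s_4$. The state $\phi_1$ has amplitudes $\pm1/\sqrt{12}$ on the other twelve. Each cell outcome $\xi$ thus has a label $b(\xi)$ and a nonzero amplitude $\varphi(\xi)$.

Define

$$
F=\sum_{\rm cells}\log\varphi(\xi)-n\,\#\{\text{adjacent cells in one block with different labels}\}-\frac n2\Big(1-\prod_{j=1}^m(-1)^{b_j}\Big),
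$$

where $b_j$ is the label of the first cell of block $j$. On the support of $\Psi$, $e^F$ equals $2^{(m-1)/2}\Psi$. Elsewhere its squared norm is at most $2^{n/4}e^{-2n}$, so the infidelity is exponentially small.

By Lemma S5, one layer computes the $O(n)$ monomials on at most eight spins that make up the local terms and the signs $(-1)^{b_j}$. A further $\lceil\log m/\log\log n\rceil$ layers multiply these $m$ signs in groups of at most $\lceil\log n\rceil$. The other monomials are carried along by Lemma S5 with $k=1$. The network has $R=1$, polynomial weights and depth $(1+o(1))L_n$. ∎

For a gapped example, take $m$ odd and let $\chi$ be the open cluster chain with stabilizers $X_{j-1}Z_jX_{j+1}$. Its only nontrivial diagonal stabilizer is $\prod_{j\ \rm odd}Z_j$. Hence $\kappa(\chi)=2$ and $\mathrm W_0^Z[|\chi|]=(m+1)/4$.

The state $V^{\otimes m}\chi$ is the unique ground state of $\sum_j(1-VV^\dagger)_j$ minus the sum of the encoded stabilizers. These terms commute and have range $O(\log n)$, and the gap is at least $1$. Theorem S4 gives depth $(1-o(1))L_n$ in every local basis for fixed $\varepsilon<1/4$.

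### V. Sensitivity of threshold functions

The bound (S3) is due to Ref. [10]. We include a proof to keep the paper self-contained and claim no originality for it.

Add a small positive constant to $P$ so that it never vanishes and $\{P\ge0\}$ is unchanged. Work in the Euclidean space of real functions on $\{\pm1\}^k$. Let $\mathcal V_j=\{\sqrt{|P|}\,q:\deg q\le j\}$. Let $\Pi_j$ be the orthogonal projector onto $\mathcal V_j\ominus\mathcal V_{j-1}$, which has dimension $\binom kj$. Define

$$M=\sum_j(j-k/2)\Pi_j,\qquad\text{so that}\qquad\operatorname{Tr}M^2=2^kk/4 .$$

*Locality of $M$.* Multiplication by $x_i$, denoted $Z_i$, is symmetric and maps $\mathcal V_j$ into $\mathcal V_{j+1}$. It is therefore block tridiagonal, and

$$2i[M,Z_i]=e^{i\pi M/2}Z_ie^{-i\pi M/2}-e^{-i\pi M/2}Z_ie^{i\pi M/2}.$$

Thus $\|[M,Z_i]\|\le1$. Taking the norm of one row gives $\sum_{y:\,y_i\ne x_i}M_{xy}^2\le1/4$ for all $x$ and $i$. Consequently $M_{xy}^2\le1/4$ for $x\ne y$, and

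$$
\sum_{x,y}M_{xy}^2\operatorname{dist}(x,y)\le2^kk/4 . \tag{S8}
$$

*Approximate anticommutation.* Let $H$ be multiplication by $h(x)=\operatorname{sgn}P(x)\prod_ix_i$. If $j+l<k-t$, then $\Pi_jH\Pi_l=0$, because $\prod_ix_i$ is orthogonal to every polynomial of degree below $k$.

The numbers $2^{-k}\|\Pi_jH\Pi_l\|_{\rm HS}^2$ define a joint law for $(j,l)$ with binomial marginals. Under it, $X=j-k/2$ and $Y=k/2-l$ are identically distributed, and $Y-X\le t$. The function $G(u)=u|u|$ is increasing and satisfies

$$\tfrac12(X-Y)^2\le|G(X)-G(Y)|\le|X-Y|\,(|X|+|Y|).$$

Since $\mathbb EG(X)=\mathbb EG(Y)$,

$$
\mathbb E(X-Y)^2\le4\,\mathbb E\big(G(Y)-G(X)\big)_+\le4t\,\mathbb E(|X|+|Y|)\le4t\sqrt k .
$$

The left side equals $2^{-k}\|MH+HM\|_{\rm HS}^2$, and $(MH+HM)_{xy}=M_{xy}(h(x)+h(y))$. Comparing with $\operatorname{Tr}M^2$ gives

$$
\sum_{h(x)\ne h(y)}M_{xy}^2\ge2^k\big(k/4-t\sqrt k\big). \tag{S9}
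$$

*Counting edges.* By (S8) and (S9),

$$
\sum_{h(x)\ne h(y)}M_{xy}^2\,\big(2-\operatorname{dist}(x,y)\big)\ge2^k\big(k/4-2t\sqrt k\big).
$$

Only neighbouring pairs contribute positively, and each contributes at most $1/4$. So $h$ changes along at least $2^k(k-8t\sqrt k)$ of the $2^kk$ ordered edges. These are exactly the edges along which $\operatorname{sgn}P$ does not change, which proves (S3). ∎

## References

1. J. I. Cirac, D. Pérez-García, N. Schuch and F. Verstraete, Rev. Mod. Phys. **93**, 045003 (2021).
2. G. Carleo and M. Troyer, Science **355**, 602 (2017).
3. X. Gao and L.-M. Duan, Nat. Commun. **8**, 662 (2017).
4. T.-H. Yang, M. Soleimanifar, T. Bergamaschi and J. Preskill, *When can classical neural networks represent quantum states?*, arXiv:2410.23152.
5. Y. Lu, S. Bharadwaj, D. Rathore and D. Luo, *Information-theoretic scaling laws of neural quantum states*, arXiv:2603.23468.
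6. T. Wang, *Expressibility of neural quantum states: a Walsh-complexity perspective*, arXiv:2604.03294.
7. N. Paul, K. Chen, J. K. Jiang, H. Zhao and D. Luo, *Walshness: an intrinsic neural-network representability metric for quantum states*, arXiv:2610.00505.
8. Y. Ren, Z. Wang and J. D. Lee, *Algorithmic separation between constant-depth and logarithmic-depth neural networks*, arXiv:2607.25200.
9. C. Gotsman and N. Linial, Combinatorica **14**, 35 (1994).
10. OpenAI, *Average sensitivity of polynomial threshold functions*, preprint (September 2026), github.com/openai/math.
11. N. Linial, Y. Mansour and N. Nisan, J. ACM **40**, 607 (1993).
12. J. Aspnes, R. Beigel, M. Furst and S. Rudich, Combinatorica **14**, 135 (1994).
13. T. Reinhart and G. De les Coves, *Going deep, reaching further: What can Boltzmann machines efficiently represent?*, arXiv:2610.39731.
14. A. Daniely, N. Lazic, Y. Singer and K. Talwar, *Sketching and neural networks*, arXiv:1604.05753.
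15. J. Kempe, D. Bacon, D. A. Lidar and K. B. Whaley, Phys. Rev. A **63**, 042307 (2001).
16. M. Bourennane, M. Eibl, S. Gaertner, C. Kurtsiefer, A. Cabello and H. Weinfurter, Phys. Rev. Lett. **92**, 107901 (2004).
17. A. Yu. Kitaev, Ann. Phys. **303**, 2 (2003).
18. L. N. Trefethen, *Approximation Theory and Approximation Practice* (SIAM, 2013).
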